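# Unimodular rigidity and a Levi theorem for post-Lie algebra structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $(\mathfrak g,\mathfrak n)$ admits a post-Lie algebra structure and that $\mathfrak n$ is semisimple. We prove, over any field of characteristic zero, that $\mathfrak g\cong\mathfrak n$ if and only if $\mathfrak g$ is unimodular. For arbitrary $\mathfrak n$, a trace identity forces $\mathfrak g$ and $\mathfrak n$ to have isomorphic Levi subalgebras, and over $\mathbb C$ this identity is equivalent to integrability. These results prove the conjectures of Burde, Dekimpe and Monadjem on reductive and on perfect $\mathfrak g$. We also classify the Rota–Baxter operators of weight 1 with unimodular descendent algebra on every complex semisimple Lie algebra. Finally, we determine all $\mathfrak g$ that occur for $\mathfrak n=\mathfrak{sl}_2(\mathbb C)^k$, for every $k$.

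## 1. Introduction

All Lie algebras are finite-dimensional over a field $K$ of characteristic zero. We write $\bar{\mathfrak h}=\mathfrak h/\operatorname{rad}\mathfrak h$, and $\dotplus$ for a direct sum of vector spaces. A Lie algebra is *unimodular* if $\operatorname{tr}\operatorname{ad}x=0$ for all $x$.

Let $\mathfrak g=(V,[\,,])$ and $\mathfrak n=(V,\{\,,\})$ be Lie algebras on the same space. A *post-Lie algebra structure* (PA-structure) on $(\mathfrak g,\mathfrak n)$ is a bilinear product $x\cdot y=L(x)y$ such that $L:\mathfrak g\to\operatorname{Der}\mathfrak n$ is a homomorphism and
$$x\cdot y-y\cdot x=[x,y]-\{x,y\}.\tag{1}$$

A *Rota–Baxter operator* on $\mathfrak n$, always of weight 1 here, is a linear map $R$ with $\{Rx,Ry\}=R[x,y]_R$, where
$$[x,y]_R=\{Rx,y\}+\{x,Ry\}+\{x,y\}.$$
This bracket defines the *descendent* Lie algebra $\mathfrak n_R$. For semisimple $\mathfrak n$, the PA-structures are exactly the products $x\cdot y=\{Rx,y\}$ with $\mathfrak g=\mathfrak n_R$ [BG, Cor. 2.15].

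### Previous results

Working over $\mathbb C$, Burde and Gubarev [BG] obtained three results.

* If $\mathfrak n$ is simple and $\mathfrak g$ is semisimple, a PA-structure forces $\mathfrak g\cong\mathfrak n$ (Theorem 3.1).
* They listed the structures with $\mathfrak g\cong\mathfrak n=\mathfrak s\oplus\mathfrak s$, where $\mathfrak s$ is simple (Proposition 3.3).
* They found all $\mathfrak g$ for $\mathfrak n=\mathfrak{sl}_2(\mathbb C)^2$, in eight families (Theorem 4.1). The case $\mathfrak n=\mathfrak{sl}_2(\mathbb C)$ is [BDV, Prop. 4.7].

The strongest later rigidity theorem known to us is due to Burde, Dekimpe and Monadjem: over $\mathbb C$, if $\mathfrak g$ is semisimple then $\mathfrak n\cong\mathfrak g$ [BDM1, Thm. 3.3]. A recent second proof for inner structures is in [GLSW]. It is also known that $\mathfrak g$ cannot be solvable and unimodular when $\mathfrak n$ is semisimple [BD, Thm. 4.1]. Two conjectures were left open.

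**Conjecture I** [BDM1, Conj. 3.5]. *If $\mathfrak g$ is reductive, $\mathfrak n$ is semisimple and $(\mathfrak g,\mathfrak n)$ admits a PA-structure, then $\mathfrak g\cong\mathfrak n$.*

**Conjecture II** [BDM2, Introduction]. *There is no PA-structure with $\mathfrak g$ perfect and non-semisimple and $\mathfrak n$ nilpotent, simple or semisimple.*

The cases of Conjecture II recorded in [BDM2] are:

* $\mathfrak n=\mathfrak{sl}_3(\mathbb C)$ or $\mathfrak{sl}_2(\mathbb C)^2$;
* $\mathfrak n$ semisimple and $\mathfrak g$ the semidirect sum of a simple algebra and an irreducible module;
* $\mathfrak n$ nilpotent of class at most 2 or of dimension at most 6.

Damele and Loi [DL] showed that a counterexample with nilpotent $\mathfrak n$ could not be integrable.

### New results

**Theorem A.** *Let $\mathfrak n$ be semisimple, and suppose that $(\mathfrak g,\mathfrak n)$ admits a PA-structure. Then $\mathfrak g\cong\mathfrak n$ if and only if $\mathfrak g$ is unimodular.*

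This follows from a theorem about arbitrary pairs. Put
$$\tau(x)=\operatorname{tr}L(x)-\operatorname{tr}\operatorname{ad}_{\mathfrak g}x,$$
and call a PA-structure *balanced* if $\tau(x\cdot y)=0$ for all $x,y$.

Over $\mathbb R$ or $\mathbb C$, let $G$ and $N$ be the simply connected Lie groups of $\mathfrak g$ and $\mathfrak n$. The homomorphism $x\mapsto(x,L(x))$ integrates to an action $G\to N\rtimes\operatorname{Aut}N$ on $N$. The structure is called *integrable*, or complete, if this action is simply transitive.

**Theorem B.**

1. *If $(\mathfrak g,\mathfrak n)$ admits a balanced PA-structure, then $\bar{\mathfrak g}\cong\bar{\mathfrak n}$.*
2. *A complex PA-structure is integrable if and only if it is balanced.*
3. *For a balanced complex PA-structure there is a subspace $W\subseteq V$, with $W\cdot W\subseteq W$, that is a Levi subalgebra of both $\mathfrak g$ and $\mathfrak n$.*

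Deré and Origlia [DO] recently characterized integrability for nilpotent $\mathfrak n$ by a determinant identity. Part 2 covers every complex $\mathfrak n$.

**Corollary.** *If $\mathfrak g$ is perfect and $(\mathfrak g,\mathfrak n)$ admits a PA-structure, then $\mathfrak g$ and $\mathfrak n$ have isomorphic Levi subalgebras. Conjectures I and II hold over every field of characteristic zero.*

Next we classify the structures in Theorem A over $\mathbb C$. Call a pair $(\varphi,\psi)$ of Lie algebra endomorphisms of a semisimple $\mathfrak n$ *triangular* if the simple ideals can be numbered $\mathfrak n_1,\dots,\mathfrak n_k$ so that the following holds for each $i$. One of the two components $\varphi_i,\psi_i:\mathfrak n\to\mathfrak n_i$ is the projection onto $\mathfrak n_i$. The other is an arbitrary homomorphism vanishing on $\mathfrak n_i\oplus\dots\oplus\mathfrak n_k$.

**Theorem C.** *Let $\mathfrak n$ be complex semisimple.*

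1. *The map $(\varphi,\psi)\mapsto R=\psi(\varphi-\psi)^{-1}$ is a bijection from the triangular pairs onto the Rota–Baxter operators with $\mathfrak n_R$ unimodular. For simple $\mathfrak n$, the only such operators are $0$ and $-\mathrm{id}$.*
2. *Let $\mathfrak n=\mathfrak s^k$ with $\mathfrak s$ simple. The $\operatorname{Aut}\mathfrak n$-conjugacy classes of these operators correspond bijectively to the isomorphism classes of rooted trees with $k$ arbitrarily oriented edges.*

Our last result extends [BG, Thm. 4.1] from two factors to any number. Given a complex vector space $\mathfrak t$ and nonzero forms $\lambda_1,\dots,\lambda_m\in\mathfrak t^*$, let $\mathfrak r(\mathfrak t,\lambda)$ be the semidirect sum of the abelian algebras $\mathfrak t$ and $\mathbb Cv_1\oplus\dots\oplus\mathbb Cv_m$, with
$$[t,v_j]=\lambda_j(t)v_j .$$

**Theorem D.** *A complex Lie algebra $\mathfrak g$ occurs in a PA-structure with $\mathfrak n=\mathfrak{sl}_2(\mathbb C)^k$ if and only if either $\mathfrak g\cong\mathfrak n$, or*
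$$\mathfrak g\cong\mathfrak{sl}_2(\mathbb C)^{k-q}\oplus\mathfrak r(\mathfrak t,\lambda)$$
*for some $1\le q\le k$, where*
$$\dim\mathfrak t+m=3q,\qquad \dim\langle\lambda_1,\dots,\lambda_m\rangle\ge q,\qquad \lambda_1+\dots+\lambda_m\ne0.\tag{2}$$

For $\mathfrak r=\mathfrak r(\mathfrak t,\lambda)$, the $\lambda_j$ are the weights of $\mathfrak r/[\mathfrak r,\mathfrak r]\cong\mathfrak t$ on $[\mathfrak r,\mathfrak r]$. So $q$ and the multiset of weights, up to linear isomorphisms of $\mathfrak t$, are complete invariants of these algebras.

### Methods and credit

The determinant in Section 2 is modelled on Helmstetter's relative invariant for left-symmetric algebras [He]. The passage from open orbits to a simply transitive action is standard; compare [DO, Thm. 3.1]. Topological methods for decompositions of Lie algebras go back to Onishchik and to Ozeki [Oz]. The decomposition in Section 3 is a variant of the one in [BDM1]. Trees like those of Theorem C appear in the work of Tsang on finite groups [Ts] and of Gubarev on sums of fields [Gu].

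Besides standard Lie theory, we use the following two theorems.

* **Koszul** [Ko]. If a semisimple Lie algebra over $K$ equals $\mathfrak s_1\dotplus\mathfrak s_2$ for semisimple subalgebras $\mathfrak s_1,\mathfrak s_2$, then it is isomorphic to $\mathfrak s_1\oplus\mathfrak s_2$.
* **Jacobson** [Ja]. Every automorphism of a complex simple Lie algebra fixes a nonzero vector.

## 2. Direct sums of two subalgebras

Let $\mathfrak d=\mathfrak a\dotplus\mathfrak b$, where $\mathfrak a$ and $\mathfrak b$ are subalgebras. Let $P$ be the projection onto $\mathfrak a$ along $\mathfrak b$, and put
$$\theta(z)=\operatorname{tr}\big(P\circ\operatorname{ad}z|_{\mathfrak a}\big),\qquad z\in\mathfrak d.$$
On $\mathfrak a$, this is the trace of the adjoint representation of $\mathfrak a$. On $\mathfrak b$, it is the trace of the representation of $\mathfrak b$ on $\mathfrak d/\mathfrak b$. In particular, $\theta=0$ if $\mathfrak a$ and $\mathfrak b$ are perfect.

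For the next two propositions let $K=\mathbb C$. Let $A,B,D$ be the simply connected complex Lie groups of $\mathfrak a,\mathfrak b,\mathfrak d$. We suppress the homomorphisms $A\to D$ and $B\to D$ from the notation.

**Proposition 2.1.** *The following are equivalent.*

1. *$\theta([\mathfrak d,\mathfrak d])=0$.*
2. *$\mathfrak d=\operatorname{Ad}(d)\mathfrak a\dotplus\mathfrak b$ for every $d\in D$.*
3. *The multiplication map $A\times B\to D$ is a diffeomorphism.*
4. *The multiplication map $A\times B\to D$ is surjective.*

*Proof.* Consider the holomorphic function
$$f(d)=\det\big(P\circ\operatorname{Ad}(d)|_{\mathfrak a}\big).$$
We have $f(1)=1$, and the differential of $f$ at $1$ is $\theta$. Condition 2 says that $f$ has no zeros.

For $a\in A$, the map $\operatorname{Ad}(a)$ preserves $\mathfrak a$. For $b\in B$, we have $P\operatorname{Ad}(b)=P\operatorname{Ad}(b)P$. Hence
$$f(bda)=f(b)f(d)f(a).\tag{3}$$
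In particular, $f$ defines homomorphisms $A\to\mathbb C^*$ and $B\to\mathbb C^*$.

*1 ⇒ 2.* Since $D$ is simply connected, $\theta$ integrates to a holomorphic homomorphism $\chi:D\to\mathbb C^*$. On $A$ and on $B$, the homomorphisms $f$ and $\chi$ have the same differential, so they agree. By (3) they agree on $BA$, which contains a neighbourhood of $1$. The identity theorem gives $f=\chi$ on $D$, so $f$ has no zeros.

*2 ⇒ 3.* Let $B\times A$ act on $D$ by $(b,a)d=bda^{-1}$. After right translation, the differential of the orbit map of $d$ is $(y,x)\mapsto y-\operatorname{Ad}(d)x$, which is bijective. So all orbits are open and all stabilizers are discrete.

Since $D$ is connected, the action is transitive, and $(b,a)\mapsto ba^{-1}$ is a covering map. It is a diffeomorphism because $D$ is simply connected. Taking inverses gives condition 3.

*3 ⇒ 4* is trivial.

*4 ⇒ 1.* Taking inverses gives $D=BA$, so $f$ has no zeros by (3). Note that $f$ is a matrix coefficient of the representation $\Lambda^{\dim\mathfrak a}\mathfrak d$ of $D$. Fix $z\in\mathfrak d$, and let $E$ be the finite set of eigenvalues of $z$ on this representation. For each $d$ there are polynomials $p_\mu$ with
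$$f(d\exp tz)=\sum_{\mu\in E}p_\mu(t)e^{\mu t}.$$
This entire function of $t$ has exponential type and no zeros. By Hadamard's factorization theorem it equals $f(d)e^{\mu(d)t}$ for some $\mu(d)\in\mathbb C$.

The functions $t^je^{\mu t}$ are linearly independent, so $\mu(d)\in E$. Also $\mu(d)$ is a logarithmic derivative of $f$, so it is continuous in $d$. It is therefore constant, equal to $\mu(1)=\theta(z)$.

Thus $f(d\exp z)=f(d)f(\exp z)$ for all $d$ and $z$. Exponentials generate $D$, so $f$ is a homomorphism. Its differential $\theta$ therefore vanishes on $[\mathfrak d,\mathfrak d]$. ∎

**Proposition 2.2.** *Under these conditions, there are Levi subalgebras $\mathfrak s_a\subseteq\mathfrak a$ and $\mathfrak s_b\subseteq\mathfrak b$ such that $\mathfrak s_a\dotplus\mathfrak s_b$ is a Levi subalgebra of $\mathfrak d$.*

*Proof.* Let $H$ be a simply connected complex Lie group with Lie algebra $\mathfrak h$. It is the semidirect product of its radical, which is contractible, and a complex semisimple group. The latter deformation retracts onto its compact real form, a closed orientable manifold of real dimension $\dim_{\mathbb C}\bar{\mathfrak h}$. So $\dim_{\mathbb C}\bar{\mathfrak h}$ is the largest degree in which $H$ has nonzero real cohomology.

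Since $D$ is diffeomorphic to $A\times B$, the Künneth formula gives
$$\dim\bar{\mathfrak d}=\dim\bar{\mathfrak a}+\dim\bar{\mathfrak b}.\tag{4}$$

Choose any Levi subalgebras $\mathfrak s_a'\subseteq\mathfrak a$ and $\mathfrak s_b'\subseteq\mathfrak b$. By the Levi–Malcev theorem, some Levi subalgebra $\mathfrak s$ of $\mathfrak d$ contains both $\mathfrak s_a'$ and $\operatorname{Ad}(d)\mathfrak s_b'$, for some $d\in D$. Write $d=ab$ and put
$$\mathfrak s_a=\operatorname{Ad}(a^{-1})\mathfrak s_a'\subseteq\mathfrak a,\qquad \mathfrak s_b=\operatorname{Ad}(b)\mathfrak s_b'\subseteq\mathfrak b.$$
Both lie in the Levi subalgebra $\operatorname{Ad}(a^{-1})\mathfrak s$, and they intersect trivially. By (4) they span it. ∎

**Theorem 2.3.** *Let $\mathfrak d=\mathfrak a\dotplus\mathfrak b$ over any field $K$ of characteristic zero. If $\theta([\mathfrak d,\mathfrak d])=0$, then $\bar{\mathfrak d}\cong\bar{\mathfrak a}\oplus\bar{\mathfrak b}$.*

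For semisimple $\mathfrak a$ and $\mathfrak b$, this recovers [BDM1, Thm. 2.6].

*Proof.* Let $\mathfrak s_a'\subseteq\mathfrak a$ and $\mathfrak s_b'\subseteq\mathfrak b$ be any Levi subalgebras. Each maps injectively to $\bar{\mathfrak d}$. By Koszul's theorem, it suffices to show that their images are complementary subspaces of $\bar{\mathfrak d}$.

Radicals commute with field extensions, so both the hypothesis and this assertion are unaffected by extension of scalars. All the data are defined over a finitely generated subfield of $K$, and such a field embeds in $\mathbb C$. We may therefore assume $K=\mathbb C$.

For the subalgebras $\mathfrak s_a,\mathfrak s_b$ of Proposition 2.2, the images are complementary. They give a decomposition of $\bar{\mathfrak d}$ into two semisimple subalgebras, so its form $\theta$ is zero. By condition 2 of Proposition 2.1, these images remain complementary when an arbitrary inner automorphism of $\bar{\mathfrak d}$ is applied to each. By Malcev's theorem, $\mathfrak s_a'$ and $\mathfrak s_b'$ are conjugate to $\mathfrak s_a$ and $\mathfrak s_b$ under $A$ and $B$ respectively. The assertion follows. ∎

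## 3. Proofs of Theorems A and B

Given a PA-structure, let $\mathfrak d=\mathfrak n\rtimes_L\mathfrak g$. This is $V\times V$ with the bracket
$$[(u,x),(v,y)]=\big(\{u,v\}+x\cdot v-y\cdot u,\ [x,y]\big).\tag{5}$$
By (1), the subspaces
$$\mathfrak a=\{(x,x):x\in V\},\qquad \mathfrak b=\{(0,x):x\in V\}$$
are subalgebras isomorphic to $\mathfrak g$. We have $\mathfrak d=\mathfrak a\dotplus\mathfrak b$ and $P(u,x)=(u,u)$.

From (5) we get $\theta(x,x)=\operatorname{tr}\operatorname{ad}_{\mathfrak g}x$ and $\theta(0,x)=\operatorname{tr}L(x)$. Hence
$$\theta(u,x)=\operatorname{tr}L(x)-\tau(u).$$
Both $\operatorname{tr}L$ and $\tau$ vanish on $[\mathfrak g,\mathfrak g]$. So the value of $\theta$ on the bracket (5) is
$$-\tau(\{u,v\}+x\cdot v-y\cdot u).$$
If $\tau$ vanishes on all products, then by (1) it also vanishes on all brackets $\{u,v\}$. Consequently
$$\theta([\mathfrak d,\mathfrak d])=0\iff\text{the PA-structure is balanced}.\tag{6}$$

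**Proof of Theorem B.**

*Part 1.* The image of the ideal $\mathfrak n$ in $\bar{\mathfrak d}$ is an ideal isomorphic to $\bar{\mathfrak n}$, with quotient $\bar{\mathfrak g}$. By (6) and Theorem 2.3,
$$\bar{\mathfrak n}\oplus\bar{\mathfrak g}\cong\bar{\mathfrak d}\cong\bar{\mathfrak g}\oplus\bar{\mathfrak g}.$$
Uniqueness of the decomposition into simple ideals gives $\bar{\mathfrak n}\cong\bar{\mathfrak g}$.

*Part 2.* Here $D=N\rtimes G$ and $B=1\times G$. The group $A=G$ maps to $D$ by $g\mapsto(c(g),g)$, where $c:G\to N$ is the orbit map of $1\in N$ under the action defined in the introduction. Multiplication $A\times B\to D$ is the map $(g,h)\mapsto(c(g),gh)$. It is bijective exactly when $c$ is bijective, that is, when the structure is integrable. Now apply (6) and Proposition 2.1.

*Part 3.* Take $\mathfrak s=\mathfrak s_a\dotplus\mathfrak s_b$ as in Proposition 2.2. The second projection $\pi:\mathfrak d\to\mathfrak g$ restricts to isomorphisms on $\mathfrak a$ and on $\mathfrak b$. The semisimple subalgebra $W=\pi(\mathfrak s)$ contains the Levi subalgebras $\pi(\mathfrak s_a)$ and $\pi(\mathfrak s_b)$ of $\mathfrak g$, so it equals both. Hence $\mathfrak s=W\times W$.

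By (5), $W$ is closed under $\{\,,\}$ and under the product. Moreover $W\times0$ is an ideal of $\mathfrak s$, so $W$ is a semisimple subalgebra of $\mathfrak n$. Its dimension is $\dim\bar{\mathfrak g}=\dim\bar{\mathfrak n}$, so it is a Levi subalgebra of $\mathfrak n$. ∎

**Proof of Theorem A.** Derivations of a semisimple Lie algebra have trace zero. So if $\mathfrak g$ is unimodular, then $\tau=0$, and Theorem B gives $\bar{\mathfrak g}\cong\mathfrak n$. Since $\dim\mathfrak g=\dim\mathfrak n$, the radical of $\mathfrak g$ is zero, and $\mathfrak g\cong\mathfrak n$. The converse holds because semisimple Lie algebras are unimodular. ∎

**Proof of the Corollary.** If $\mathfrak g$ is perfect, then $\tau=0$, so $\bar{\mathfrak n}\cong\bar{\mathfrak g}$. If also $\mathfrak g\neq0$, then $\bar{\mathfrak g}\ne0$, so $\mathfrak n$ is not nilpotent. The remaining assertions follow from Theorem A, because perfect and reductive Lie algebras are unimodular. ∎

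**Remark.** Let $K=\mathbb C$, let $\mathfrak n$ be nilpotent, and let the structure be integrable. The proof of Proposition 2.1 shows that $\theta(z)$ is an eigenvalue of $z$ on an exterior power of $\mathfrak d$. Elements of the nilpotent ideal $\mathfrak n$ act nilpotently there, so $\tau(u)=-\theta(u,0)=0$. Thus for nilpotent $\mathfrak n$, integrability is equivalent to the linear condition $\tau=0$.

## 4. Proof of Theorem C

From now on $K=\mathbb C$ and $\mathfrak n$ is semisimple. A *regular pair* is a pair of homomorphisms $\varphi,\psi:\mathfrak g\to\mathfrak n$ such that $T=\varphi-\psi$ is bijective.

We recall the standard correspondence with Rota–Baxter operators (compare [BDV, Prop. 2.14]). A Rota–Baxter operator $R$ gives the regular pair $(R+\mathrm{id},R):\mathfrak n_R\to\mathfrak n$.

Conversely, given a regular pair, put $R=\psi T^{-1}$. Then $RT=\psi$ and $(R+\mathrm{id})T=\varphi$, so
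$$[Tx,Ty]_R=\{\varphi x,\varphi y\}-\{\psi x,\psi y\}=T[x,y].$$
Applying $R$ gives the Rota–Baxter identity, and $T:\mathfrak g\to\mathfrak n_R$ is an isomorphism.

Composing a pair with an isomorphism on the source does not change $R$. Composing it with an automorphism of $\mathfrak n$ conjugates $R$.

### The graph of a regular pair

Suppose that
$$\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_p,\qquad\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_k,$$
where $\mathfrak g_0$ is solvable, possibly zero, and all the other summands are simple of one common dimension.

If a homomorphism $\mathfrak g\to\mathfrak n_i$ is nonzero on some $\mathfrak g_j$ with $j\ge1$, then it maps $\mathfrak g_j$ isomorphically onto $\mathfrak n_i$. It then kills the other summands, because their images are central. In this case we say that it has *support* $j$. Otherwise it factors through $\mathfrak g_0$, and we say that it has support $0$.

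The *graph* of a regular pair has vertices $0,\dots,p$. For each $i$ it has one edge, directed from the support of $\psi_i$ to the support of $\varphi_i$. Loops and multiple edges are allowed.

**Lemma 4.1.** *The underlying undirected graph is connected.*

*Proof.* Suppose that a component $C$ does not contain $0$. Let $\mathfrak g_C$ and $\mathfrak n_C$ be the sums of the ideals belonging to its vertices and to its edges. The map $T$ is block diagonal with respect to the components, so it restricts to a bijection $\mathfrak g_C\to\mathfrak n_C$. Hence $C$ has as many edges as vertices. It therefore consists of a spanning tree and one further edge.

Fix a vertex $j$ of $C$, and consider the equations $\varphi_i(x)=\psi_i(x)$ for $x\in\mathfrak g_C$. The equations of the tree edges say exactly that $x_l=\gamma_l(x_j)$ for all vertices $l$ of $C$, for certain isomorphisms $\gamma_l:\mathfrak g_j\to\mathfrak g_l$. The remaining equation then reads $\sigma(x_j)=x_j$ for an automorphism $\sigma$ of $\mathfrak g_j$. By Jacobson's theorem it has a nonzero solution. This contradicts the injectivity of $T$. ∎

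### Part 1

For a triangular pair, $T$ is block triangular with diagonal blocks $\pm\mathrm{id}$. So the pair is regular, and $\mathfrak n_R\cong\mathfrak n$ is unimodular.

*Surjectivity.* Let $\mathfrak g=\mathfrak n_R$ be unimodular, and put $(\varphi,\psi)=(R+\mathrm{id},R)$. By Theorem A, $\mathfrak g\cong\mathfrak n$. Let $\mathfrak g^{\ge m}$ and $\mathfrak n^{\ge m}$ be the sums of the simple ideals of dimension at least $m$.

A nonzero homomorphism from a simple algebra is injective. Hence $\varphi$ and $\psi$ map $\mathfrak g^{\ge m}$ into $\mathfrak n^{\ge m}$. These spaces have equal dimension, so $T$ maps the first onto the second. We obtain regular pairs
$$\mathfrak g^{\ge m}/\mathfrak g^{\ge m+1}\longrightarrow\mathfrak n^{\ge m}/\mathfrak n^{\ge m+1}.$$

The graph of each of these pairs is connected by Lemma 4.1 and has one more vertex than edges. So it is a tree, which we root at $0$. Order its other vertices by nondecreasing distance from the root. Match each of them with the edge leading from it towards the root. Then concatenate these lists in order of increasing $m$.

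This numbers the simple ideals of $\mathfrak g$ and $\mathfrak n$ so that the blocks $\varphi_{ij},\psi_{ij}:\mathfrak g_j\to\mathfrak n_i$ have two properties:

* they vanish for $j>i$;
* for each $i$, one of $\varphi_{ii},\psi_{ii}$ is an isomorphism and the other is zero.

Identify $\mathfrak g$ with $\mathfrak n$ by the isomorphism $\bigoplus_i(\varphi_{ii}+\psi_{ii})$. A homomorphism $\mathfrak n\to\mathfrak n_i$ that is the identity on $\mathfrak n_i$ is the projection. So the pair becomes triangular, and $R$ is unchanged.

*Injectivity.* Suppose that the triangular pairs $(\varphi,\psi)$ and $(\varphi',\psi')$ give the same $R$. Then $\gamma=T^{-1}T'$ is an automorphism of $\mathfrak n$ with $\varphi'=\varphi\gamma$ and $\psi'=\psi\gamma$.

Use a numbering in which $(\varphi,\psi)$ is triangular, and write $\gamma(\mathfrak n_i)=\mathfrak n_{w(i)}$ for a permutation $w$. The diagonal blocks of $\varphi'+\psi'$ are identities, so
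$$\mathrm{id}_{\mathfrak n_i}=(\varphi+\psi)_{i,w(i)}\circ\gamma|_{\mathfrak n_i}.$$
This forces $w(i)\le i$ for all $i$, so $w$ is the identity. The same equation now gives $\gamma=\mathrm{id}$.

For simple $\mathfrak n$, the triangular pairs are $(\mathrm{id},0)$ and $(0,\mathrm{id})$. They give $R=0$ and $R=-\mathrm{id}$.

### Part 2

As shown above, the graph of $(R+\mathrm{id},R)$ is a tree with root $0$ and $k$ oriented edges. Conjugate operators give isomorphic trees.

Every such tree occurs. Take one copy of $\mathfrak s$ for each non-root vertex, put $x_0=0$, and define, for each edge $i$,
$$\varphi_i(x)=x_{\operatorname{head}(i)},\qquad\psi_i(x)=x_{\operatorname{tail}(i)}.\tag{7}$$
The differences along the edges determine $x$, so this pair is regular.

Finally, let $R$ have a given tree. Moving outwards from the root, each edge and its outer vertex are met exactly once. So we can successively identify the corresponding ideals with $\mathfrak s$ in such a way that all nonzero blocks of the pair become the identity. The pair then has the form (7). Hence the tree determines $R$ up to conjugacy. ∎

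For $k=2$ there are seven trees, corresponding to the operators of [BG, Prop. 3.3].

## 5. Proof of Theorem D

Write $\mathfrak{sl}_2=\mathfrak{sl}_2(\mathbb C)$. We must decide which $\mathfrak g$ admit a regular pair $\mathfrak g\to\mathfrak{sl}_2^k$. We first reduce to the solvable case.

**Lemma 5.1.** *There is a regular pair $\mathfrak g\to\mathfrak{sl}_2^k$ if and only if $\mathfrak g\cong\mathfrak{sl}_2^{k-q}\oplus\mathfrak r$, where $0\le q\le k$ and $\mathfrak r$ is solvable and admits a regular pair $\mathfrak r\to\mathfrak{sl}_2^q$.*

*Proof.* For sufficiency, take the direct sum with the pair $(\mathrm{id},0)$ on $\mathfrak{sl}_2^{k-q}$.

Conversely, take a regular pair and a Levi decomposition $\mathfrak g=\mathfrak s\ltimes\mathfrak r$. The $2k$ components $\varphi_i,\psi_i:\mathfrak g\to\mathfrak{sl}_2$ have zero common kernel. Each of them either kills $\mathfrak s$, or is surjective and so kills $\mathfrak r$. Hence $[\mathfrak s,\mathfrak r]=0$. Also, every simple ideal of $\mathfrak s$ embeds in $\mathfrak{sl}_2$. Thus $\mathfrak g\cong\mathfrak{sl}_2^p\oplus\mathfrak r$ for some $p$.

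Suppose that $p\ge1$. By Lemma 4.1 with $\mathfrak g_0=\mathfrak r$, some edge $i$ joins $0$ to a vertex $j\ge1$. The equation $\varphi_i(x)=\psi_i(x)$ then has the form $x_j=h(x_0)$ for a homomorphism $h:\mathfrak r\to\mathfrak g_j$. Its solutions form a subalgebra $\mathfrak g'\cong\mathfrak{sl}_2^{p-1}\oplus\mathfrak r$.

The map $T$ sends $\mathfrak g'$ bijectively onto $\bigoplus_{l\ne i}\mathfrak n_l$. So the remaining components define a regular pair $\mathfrak g'\to\mathfrak{sl}_2^{k-1}$. Induction on $p$ finishes the proof. ∎

The conditions (2) come from the following fact of linear algebra.

**Lemma 5.2.** *Let $q\ge1$. A list $w_1,\dots,w_{2q}$ of vectors in a complex vector space can be split into $q$ pairs with linearly independent sums if and only if it spans a space of dimension at least $q$ and $\sum_j w_j\ne0$.*

*Proof.* Necessity is clear. For sufficiency, let $e_1,\dots,e_{2q}$ be the standard basis of $E=\mathbb C^{2q}$, and put $e=\sum_j e_j$. To each pairing attach the nonzero element
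$$\omega=\bigwedge_{\text{pairs }\{j,l\}}(e_j+e_l)\in\Lambda^qE,$$
defined up to sign. Its factors sum to $e$, so it lies in
$$M=e\wedge\Lambda^{q-1}E\cong\Lambda^{q-1}(E/\mathbb Ce).$$
Exterior powers of the standard representation of the symmetric group are irreducible [FH, Prop. 3.12]. The span of the elements $\omega$ is a nonzero submodule of $M$, so it equals $M$.

Consider the linear map $e_j\mapsto w_j$. By hypothesis it has rank at least $q$ and does not kill $e$. Its $q$-th exterior power is therefore nonzero on $M$, and hence on some $\omega$. That pairing has independent sums. ∎

It remains to show, for $q\ge1$, that a solvable $\mathfrak r$ admits a regular pair $\mathfrak r\to\mathfrak{sl}_2^q$ if and only if $\mathfrak r\cong\mathfrak r(\mathfrak t,\lambda)$ with (2).

**Step 1: coordinates.** Let $X,Y,H$ be the standard basis of $\mathfrak{sl}_2$. For a regular pair, $\varphi_i(\mathfrak r)$ and $\psi_i(\mathfrak r)$ lie in Borel subalgebras. These two Borel subalgebras are distinct, since $\varphi_i-\psi_i$ is onto. After conjugation we may therefore write
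$$\varphi_i=\tfrac12\alpha_iH+\xi_iX,\qquad\psi_i=-\tfrac12\beta_iH+\eta_iY,$$
with $\alpha_i,\beta_i,\xi_i,\eta_i\in\mathfrak r^*$.

For a form $\alpha$ vanishing on $[\mathfrak r,\mathfrak r]$, let $Z_\alpha$ be the space of all $\xi\in\mathfrak r^*$ with
$$\xi([x,y])=\alpha(x)\xi(y)-\alpha(y)\xi(x).\tag{8}$$
Maps of the displayed form are homomorphisms exactly when $\alpha_i$ and $\beta_i$ vanish on $[\mathfrak r,\mathfrak r]$, $\xi_i\in Z_{\alpha_i}$ and $\eta_i\in Z_{\beta_i}$. They form a regular pair exactly when, in addition,
$$\xi_i,\ \eta_i,\ \alpha_i+\beta_i\quad(1\le i\le q)\quad\text{form a basis of }\mathfrak r^*.\tag{9}$$

**Step 2: the structure of $\mathfrak r$.** Suppose that a regular pair exists, and put $\mathfrak v=[\mathfrak r,\mathfrak r]$. By (9), the forms $\xi_i,\eta_i$ separate the points of $\mathfrak v$.

By (8), any $\xi\in Z_\alpha$ satisfies $\xi([x,v])=\alpha(x)\xi(v)$ for $v\in\mathfrak v$, and it vanishes on $\mathfrak v$ if $\alpha=0$. So $\mathfrak v$ embeds in a direct sum of nontrivial one-dimensional $\mathfrak r$-modules. Hence $\mathfrak v$ is abelian and has a basis $v_1,\dots,v_m$ of common eigenvectors, with nonzero weights $\lambda_1,\dots,\lambda_m$.

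Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak r$, so that $\mathfrak r=\mathfrak t+\mathfrak v$. Its images under the $\varphi_i$ and $\psi_i$ are nilpotent subalgebras of $\mathfrak{sl}_2$, hence abelian. So $\mathfrak t$ is abelian. The $\lambda_j$ vanish on $\mathfrak v$ and are therefore nonzero on $\mathfrak t$. This gives $\mathfrak t\cap\mathfrak v=0$.

Thus $\mathfrak r=\mathfrak r(\mathfrak t,\lambda)$ and $\dim\mathfrak t+m=3q$. Write $\mathfrak r^*=\mathfrak t^*\oplus\langle v_1^*,\dots,v_m^*\rangle$. For any algebra of this form and any $\alpha\in\mathfrak t^*$, evaluating (8) on basis vectors gives
$$Z_\alpha=\{\nu\in\mathfrak t^*:\alpha\wedge\nu=0\}\oplus\langle v_j^*:\lambda_j=\alpha\rangle.\tag{10}$$

**Step 3: necessity of (2).** Keep the $\alpha_i$ and $\beta_i$ fixed. The determinant of the forms in (9) is multilinear in the $\xi_i$ and $\eta_i$. Expanding it by (10) and selecting a nonzero term, we may assume that each $\xi_i$ and each $\eta_i$ is either some $v_j^*$ or a nonzero element of $\mathfrak t^*$. By (9), each $v_j^*$ then occurs exactly once.

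Let $\sigma_i$ be the sum of those $\lambda_j$ for which $v_j^*\in\{\xi_i,\eta_i\}$. If $\xi_i=v_j^*$, then $\alpha_i=\lambda_j$. If $\xi_i\in\mathfrak t^*$, then $\alpha_i\in\mathbb C\xi_i$. The same holds for $\eta_i$ and $\beta_i$. Therefore
$$\sigma_i\equiv\alpha_i+\beta_i\pmod{\langle\xi_i,\eta_i\rangle}.$$
By (9), the forms $\sigma_1,\dots,\sigma_q$ are linearly independent. They lie in the span of the $\lambda_j$, and their sum is $\sum_j\lambda_j$. This proves (2).

**Step 4: sufficiency of (2).** Assume (2). Then $\dim\mathfrak t\ge q$, so $m\le2q$. Put $\lambda_j=0$ for $m<j\le2q$. By Lemma 5.2, the list $\lambda_1,\dots,\lambda_{2q}$ splits into $q$ pairs with independent sums.

Since $\dim\mathfrak t-q=2q-m$, we can complete these sums to a basis of $\mathfrak t^*$ by forms $\zeta_{m+1},\dots,\zeta_{2q}$. Put $\zeta_j=v_j^*$ for $j\le m$. By (10), $\zeta_j\in Z_{\lambda_j}$ for every $j$.

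If the $i$-th pair is $\{j,l\}$, set
$$(\alpha_i,\xi_i)=(\lambda_j,\zeta_j),\qquad(\beta_i,\eta_i)=(\lambda_l,\zeta_l).$$
Then (9) holds, so these forms define a regular pair $\mathfrak r(\mathfrak t,\lambda)\to\mathfrak{sl}_2^q$. Together with Lemma 5.1, this proves Theorem D. ∎
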